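\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title{Does Causal Order Survive Time Reversal? A Unitary Process Which Is Causal in Only One Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

One of Russell's arguments against causation in physics is that causes have a direction while the fundamental laws do not \cite{russell}. Adlam \cite{adlam} has proposed a way to accept this argument and still find something causal at the fundamental level. On her account the process matrix formalism describes \emph{causal order}, which requires only a `bi-order': an order taken together with its reverse, with no preference between them. In support she cites a reversibility theorem of Pienaar \cite{pienaar} for certain fixed orders. Appealing to the reversibility of unitary dynamics, she conjectures that every causal process can be reversed, possibly after extension by an ancilla.

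In this article we settle the conjecture for the standard time reversal of unitary processes. It holds for all quantum circuits with quantum control of causal order, but it is false in general. We construct a unitary process which violates no causal inequality, whatever entangled states the parties share, although its time reverse does violate one. No unitary extension removes the violation. The same process shows that a unitary process can obey all causal inequalities without being a circuit with quantum control of causal order. To our knowledge it is the first example of either phenomenon.

We begin by reviewing unitary processes and what is known about their reversal. We then give the construction, build a causal model for its forward direction, and show that its backward direction has none. Finally we consider what this means for the claim that causal order is undirected. The main technical ingredient, a monogamy property of hidden causal orders, is proved in the appendix.

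\section{Background: Unitary Processes and Causal Order}

Consider a finite set $V$ of parties. Party $v$ receives a system with finite-dimensional Hilbert space $\mathcal H_v$ and sends out a system of the same dimension. A \emph{unitary} (or pure) process \cite{purification} is a map $G$ taking one operator $K_v$ for each party to an operator $G(K)$ from a global past $\mathcal P$ to a global future $\mathcal F$. It is linear in each $K_v$, and $G(K)$ is unitary whenever the $K_v$ are, even if they also act on local ancillas.

Any local instrument can be written as a unitary $U_v$, depending on a setting $x_v$, followed by a projective measurement $\{M_{a_v}\}$ on the ancilla. So the correlations produced by $G$ are
\begin{equation}
p(a|x)=\|M_a\,G(U)\,\Psi\|^2,\qquad M_a=\textstyle\prod_v M_{a_v},
\end{equation}
where $\Psi$ is any state of $\mathcal P$, the ancillas and a purifying system. All systems, and all sets of settings and outcomes, are finite.

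\begin{definition}
A \emph{scheduler} is a randomised procedure which calls each party once. At each step it chooses a party not yet called, then learns that party's setting, then assigns its outcome. A correlation is \emph{causal} if some scheduler generates it. A process is \emph{extensibly causal} if its correlations are causal for all ancillas, states and instruments.
\end{definition}

This is the usual notion \cite{og,abbott}, also adopted in ref \cite{adlam}. It allows the order to depend on earlier settings and outcomes. Adding parties who prepare $\mathcal P$ and measure $\mathcal F$ changes nothing, since they can be called first and last.

We will use two elementary facts. First, a scheduler can toss its coins in advance, so it is a mixture of deterministic schedulers. Thus causal correlations form a polytope, and any other correlation violates a causal inequality. Second, a scheduler can be specified by the probability, or \emph{weight}, with which it reaches each intermediate stage. The weights must be non-negative and conserved at each step, and the total weight of a call must not depend on the setting of the party being called. The transition probabilities are then ratios of weights.

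\section{Background: Time Reversal}

The \emph{time reverse} of a unitary process is the unitary process
\begin{equation}
G^{\rev}(K)=G(K^\dagger)^\dagger
\end{equation}
\cite{gb}. It exchanges past with future and inputs with outputs, and for a fixed circuit it inverts the gates and runs them in the opposite order. A \emph{unitary extension} of a process is a unitary process from which it is recovered by fixing the state of an extra past system and discarding an extra future system \cite{purification}.

Existing results on unitary processes suggest that reversal is harmless. With two parties, every unitary process is a direct sum of two oppositely ordered circuits \cite{blo,yokojima}, so it is causal in both directions. The three-party process studied in ref \cite{gb} is non-causal in both directions. Asymmetries have been found only in other settings. Coecke and Lal \cite{cl} give no-signalling stochastic maps whose reverses signal, and Mrini and Hardy \cite{mh}, in a framework with pre- and post-selection, give a two-party process which violates a backward causal inequality but not a forward one. Similarly, the causally non-separable processes with causal models in ref \cite{feix} have two parties, so they have no unitary extension.

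The symmetry extends to all \emph{quantum circuits with quantum control of causal order} (QC-QCs) \cite{wechs}. These include the quantum SWITCH and all extensibly causally separable processes \cite{wab,wp}, and they are extensibly causal \cite{wechs,ps}. A QC-QC has a memory $\mathcal M_{J,v}$ for each $J\subset V$ and $v\notin J$, and internal maps
\[
I_J:\ \bigoplus_{v\in J}\mathcal H_v\otimes\mathcal M_{J\setminus v,v}\ \longrightarrow\ \bigoplus_{v\notin J}\mathcal H_v\otimes\mathcal M_{J,v},
\]
each isometric on the span of the vectors which can reach it. The domain of $I_\emptyset$ is $\mathcal P$, and $I_V$ maps to $\mathcal F$ and a discarded system. Between internal maps, $K_v$ acts on the summand labelled $(J,v)$. The following observation is routine, and we include it to show where a counterexample must lie.

\begin{proposition}\label{circuits}
Every QC-QC has a unitary extension which is a QC-QC in both directions of time.
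\end{proposition}
\begin{proof}
Let $N=|V|$ and let $C$ be a large multiple of all the dimensions involved. Enlarge the memories so that $\mathcal H_v\otimes\mathcal M_{J,v}$ has dimension $C\,|J|!\,(N-|J|-1)!$, and add ancillas so that past and future have dimension $C\,N!$. Both sides of $I_J$ now have dimension $C\,|J|!\,(N-|J|)!$, so its isometric part extends to a unitary. The reverse of the resulting process is the QC-QC with internal maps $I_{V\setminus J}^\dagger$.
\end{proof}

Our main result is that causal processes in general do not behave like this.

\begin{theorem}\label{main}
There is a finite-dimensional unitary process $G$ with the following properties.
\begin{enumerate}
\item[(i)] $G$ is extensibly causal.
\item[(ii)] $G^{\rev}$ violates a causal inequality, using a fixed state in its past and no additional entanglement.
\item[(iii)] The reverse of every unitary extension of $G$ violates a causal inequality, and $G$ is not a QC-QC.
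\end{enumerate}
\end{theorem}

Part (iii) follows from part (ii). Suppose $G'$ is a unitary extension of $G$, with extra past state $|0\rangle$. The process matrix of $G$ has rank one, so every purification of it is a product. Hence $G'(K)(\psi\otimes|0\rangle)=G(K)\psi\otimes\zeta$ for a fixed unit vector $\zeta$. Inverting this relation for unitary $K$ shows that $G'^{\rev}$, supplied with $\zeta$, reproduces every correlation of $G^{\rev}$. By Proposition \ref{circuits}, $G$ therefore cannot be a QC-QC.

\section{The Construction: Two Overlapping Layers}

The process has two layers of parallel operations, and one party may belong to both. That party acts only once, so a scheduler which calls it during the first layer is committed to calling it before everyone else in the second. In one layer the shared party is identified by a pattern on a ring of parties. In the other it is identified by a shared secret. We will see that both layers force such commitments when they come first, but that they differ in how well they tolerate them when they come second.

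Fix $\eta=10^{-6}$, let $m$ and $D$ be positive multiples of $10^6$, and put
\[
s=(2+2\eta)m,\qquad n=(2+\eta)D,\qquad g=n+s.
\]
Let $q>2^g$ be a prime. The values of $m$, $D$ and $q$ will be chosen in section \ref{count}.

There are $g$ \emph{groups} of parties, listed in a fixed order. The first $n$ are \emph{rings} of $m$ parties, in which $v^+$ and $v^-$ denote the successor and predecessor of $v$. The last $s$ each contain a single party, called a \emph{filler}. The groups carry distinct non-zero labels in the field $\mathbb F_q$, and $z_v$ is the label of the group containing $v$.

Each $\mathcal H_v$ has an orthonormal basis indexed by the symbols
\[
\Omega=\{0,\dots,D-1\}^2\ \sqcup\ \mathbb F_q\ \sqcup\ \{\circ,\bot\}.
\]
The symbols of the form $(0,e)$ are called \emph{marked}. The space $\mathcal P=\mathcal F$ contains three copies of each $\mathcal H_v$: a \emph{main} register and registers $1$ and $2$. A \emph{configuration} assigns a symbol to every register.

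\subsection{Active parties}

A ring party $v$ is \emph{active} in a configuration if the main register of $v^+$ is marked and the main registers of all ring members other than $v,v^+$ are unmarked. Fillers are always active. This pattern is the one defining the many-party version \cite{agb} of the Ara\'ujo--Feix--Baumeler--Wolf process \cite{bw}.

A ring has at most one active party. For if $v\neq w$ were both active, we would need $v^+=w$ and $w^+=v$, which is impossible for $m\ge3$. Also, whether $v$ is active does not depend on its own register. It follows that changing the main register of an active party leaves the whole list of active parties unchanged.

Let $S$ be the set of the first $s$ active parties, in the order of their groups. Write $\Pi_S$ for the projector onto the configurations with a given $S$.

\subsection{Targets}

We use Shamir's secret sharing scheme \cite{shamir}. A set of parties \emph{encodes} $j\in\mathbb F_q$ if their main registers hold the values $f(z_v)$ of a polynomial $f$ of degree at most $s-3$ with $f(0)=j$. Let $A_j$ consist of the first $s-1$ active parties outside the ring labelled $j$. (If no ring has this label, we regard that ring as empty.) Then $A_j\subset S$.

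A configuration has \emph{target} $j$ if $A_j$ encodes $j$. There is at most one target, since $A_j$ and $A_{j'}$ have at least $s-2$ parties in common, and these determine $f$. The \emph{type} $t$ of a configuration records its target, if any, and the list of active parties outside the target ring. Write $\Theta_t$ for the projector onto type $t$. Each type determines a set $T$ of parties and assigns a register to each of them:
\begin{itemize}
\item If there is no target, $T=V\setminus S$, and everyone in $T$ is assigned register $2$.
\item If the target is $j$, then $T=V\setminus A_j$. Members of the target ring and active parties are assigned their main registers. Everyone else in $T$ is assigned register $1$.
\end{itemize}
These definitions have three consequences.
\begin{enumerate}
\item[(a)] $\Pi_S$ commutes with all operators on the main registers of $S$.
\item[(b)] $\Theta_t$ commutes with all operators on the assigned registers of $T$. Indeed, without a target these registers are irrelevant to the type. With target $j$, changing them affects neither the active parties outside the target ring nor the main registers of $A_j$.
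\item[(c)] $S\cup T=V$. The intersection $S\cap T$ is empty if there is no target, and otherwise consists of one \emph{shared} party, which is assigned its main register. By (a) and (b), operators on that register commute with $\Pi_S\Theta_t$.
\end{enumerate}

\subsection{The process}

Let $K_S$ be the product of the $K_v$ for $v\in S$, acting on main registers. For $J\subseteq T$, let $K_{t,J}$ be the product of the $K_v$ for $v\in J$, acting on the registers assigned by $t$. Summing over pairs with $\Pi_S\Theta_t\ne0$, define
\begin{equation}\label{process}
G(K)=\sum_{S,t}K_S\,\Pi_S\Theta_t\,K_{t,V\setminus S},
\qquad\text{so that}\qquad
G^{\rev}(K)=\sum_{S,t}K_{t,V\setminus S}\,\Theta_t\Pi_S\,K_S .
\end{equation}
Each term contains each $K_v$ once, so $G$ is multilinear. For unitaries $U_v$, with or without ancillas, we have
\[
G(U)=\Big(\sum_S U_S\Pi_S\Big)\Big(\sum_{S,t}U_{S\cap T}^{-1}\,\Pi_S\Theta_t\Big)\Big(\sum_t U_{t,T}\,\Theta_t\Big).
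\]
The three factors are unitary by (a), (c) and (b) respectively. Thus $G$ is a unitary process. Since the projectors are real, defining time reversal by transposition would give the same $G^{\rev}$.

\section{The Forward Direction: A Causal Model}

\subsection{Who can be called first?}

When $r$ parties measure a shared state, a scheduler may call them in any order, and so can call each one first with probability $1/r$. The next lemma says that it can do slightly better for every party at once, on events which are rarely shared between parties. An \emph{effect} is an operator $E$ with $0\le E\le1$, and $\ev{\cdot}$ denotes expectation in the given state.

\begin{lemma}\label{monogamy}
Let $c=5\times10^{-6}$. Suppose $r\ge11$ parties perform local measurements $\{M_{a|x}\}$ on a pure state, which may include a system held by nobody. Let $E_1,\dots,E_r$ be effects such that $E_j$ acts trivially on the system of party $j$ and $\sum_jE_j\le2$. Then the correlation has a scheduler which calls $j$ first and assigns outcome $a$, given setting $x$, with probability at least
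\[
\frac{1+c}{r}\,\ev{E_jM_{a|x}}.
\]
\end{lemma}

The proof is in appendix \ref{app}. It is essential that $c$ does not depend on the dimensions.

Now fix a possible set $S$. For a ring party $w\in S$, let $Q_w$ project onto the contents of the main registers for which $S\setminus w$ encodes $z_w$. For a filler put $Q_w=0$. Within the range of $\Pi_S$, the projector $Q_w$ selects exactly those types for which $w$ is shared and belongs to the target ring.

\begin{lemma}\label{second}
Suppose the parties in $S$ perform projective measurements $\{M_{a|x}\}$ on their main registers and ancillas, in any pure state. Then the correlation has a scheduler which calls $w$ first and assigns outcome $a$ with probability $\mu_w(a|x)\ge\frac1m\ev{Q_wM_{a|x}}$.
\end{lemma}

\begin{proof}
For distinct $w,l\in S$, let $E_{wl}$ project onto the contents for which $S\setminus\{w,l\}$ encodes $z_w$. It acts on neither $w$ nor $l$, and $E_{wl}\ge Q_w$. We claim that for every $l$,
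\begin{equation}\label{overlap}
\sum_{w\ne l}E_{wl}\le2 .
\end{equation}
Fix the symbols held by $S\setminus l$. If one of them is not in $\mathbb F_q$, only its owner can contribute to the sum. Otherwise let $h$ be the polynomial of degree at most $s-2$ interpolating them, and let $\gamma$ be its coefficient of $X^{s-2}$. Omitting $w$ gives the interpolant $h(X)-\gamma\prod_{v\ne w,l}(X-z_v)$. Its value at $0$ is $h(0)+b/z_w$, with $b$ independent of $w$. The equation $h(0)+b/z=z$ has at most two solutions, which proves (\ref{overlap}).

Start with the following scheduler. It calls a uniformly random party $l$ and assigns $a_l$ according to the Born rule. It then applies Lemma \ref{monogamy} to the conditional state of the other $s-1$ parties, with the effects $E_{wl}$. Suppressing settings, the weight with which it calls $l$ and then $w$, with outcomes $a_l,a_w$, is at least
\[
\nu_{lw}(a_l,a_w)=\beta\,\ev{E_{wl}M_{a_l}M_{a_w}},\qquad \beta=\frac{1+c}{s(s-1)}.
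\]
The function $\nu_{lw}$ is no-signalling in both directions. So we may subtract it from the branch which calls $l$ and then $w$, and generate it in a new branch which calls $w$ and then $l$. After these two calls, the new branch continues as the old one would have done. All weights remain non-negative and conserved, and the correlation is unchanged.

Do this for every ordered pair. Then
\[
\mu_w(a)=\frac1s\ev{M_a}-\beta\sum_{l\ne w}\ev{E_{lw}M_a}+\beta\sum_{l\ne w}\ev{E_{wl}M_a}
\ \ge\ \Big(\frac1s-2\beta\Big)\ev{M_a}+\frac{1+c}{s}\ev{Q_wM_a}.
\]
Since $s\ge2\times10^6$ we have $2\beta\le c/(2s)$. Also $\ev{M_a}\ge\ev{Q_wM_a}$. So the right hand side is at least $\frac{2+c/2}{s}\ev{Q_wM_a}$, and $\frac{2+c/2}{s}\ge\frac{2+2\eta}{s}=\frac1m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

Fix any state $\Psi$ and any instruments. Put $\phi_{S,t}=\Pi_S\Theta_tU_{t,V\setminus S}\Psi$ and $\phi_S=\sum_t\phi_{S,t}$. These vectors depend only on the settings of $V\setminus S$. By (\ref{process}) and (a),
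\begin{equation}\label{goal}
p(a|x)=\sum_S\|M_{a_S}U_S\,\phi\|^2,\qquad\text{where }\ \phi=M_{a_{V\setminus S}}\phi_S .
\end{equation}
Our scheduler works in two phases.

\paragraph{First phase.} The scheduler simulates an ordinary adaptive quantum experiment. It measures the type $t$ in the state $\Psi$. To call a party, it applies that party's instrument to the assigned register.

Suppose there is a target $j$, and let $\ell$ be the $s$-th active party outside the target ring. If there is no target, or the target ring is empty or comes after the group of $\ell$, then $t$ determines $S$. In these cases the scheduler calls everyone in $V\setminus S$ and stops.

In the remaining case, $S=A_j\cup\{w\}$ if the target ring has an active party $w$, and $S=A_j\cup\{\ell\}$ if it has none. The scheduler first calls everyone in $T$ except $\ell$ and the target ring. It then picks a uniformly random $v_0$ in the ring and calls $v_0,v_0^-,\dots$ in turn, measuring after each call whether that party's main register is marked. When it sees the first mark, at $w^+$ say, it skips $w$, unless $w$ has already been called. On completing the ring it proceeds as follows.
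\begin{itemize}
\item If the marks show that a skipped party is active, it calls $\ell$ and stops.
\item Otherwise it calls and measures the skipped party, if there is one. If no party in the ring is active, it stops.
\item If a party in the ring is now found to be active, it calls $\ell$ and stops. We call this stop \emph{premature}, and all the others \emph{clean}.
\end{itemize}

At every stop the scheduler knows $S$. At a clean stop it has called exactly $V\setminus S$, and at a premature stop it has also called the shared party. The ring parties act on different registers, so the statistics of their marks and outcomes do not depend on the order of the calls. An active party other than $v_0$ is always skipped, because its successor carries the first mark. So an active party in the ring causes a premature stop exactly when it is $v_0$, which has probability $1/m$.

Now sum the Born weights over types. The vectors $\phi_{S,t}$ are orthogonal, and by (c) they remain so when the shared party acts. For given $S$ and $a_{V\setminus S}$, the weights are therefore
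\begin{align}
\text{clean stop:}\quad&\|\phi\|^2-\frac1m\sum_{w\in S}\|Q_w\phi\|^2,\label{clean}\\
\text{premature stop at $w$, with outcome $a_w$:}\quad&\frac1m\|M_{a_w}U_wQ_w\phi\|^2.\label{premature}
\end{align}

\paragraph{Second phase.} The scheduler keeps only $S$ and the settings and outcomes so far. For $\phi\ne0$, apply Lemma \ref{second} to the state $\phi/\|\phi\|$ and the measurements $U_w^\dagger M_{a_w}U_w$. From a clean stop, call $w$ and assign $a_w$ with weight
\[
\|\phi\|^2\mu_w(a_w|x_w)-\frac1m\|M_{a_w}U_wQ_w\phi\|^2 .
\]
This is non-negative by the lemma. Its sum over $a_w$ is independent of $x_w$, and its sum over $a_w$ and $w$ is (\ref{clean}). So this is a legitimate step.

Adding (\ref{premature}), the stage at which $V\setminus S$ and $w$ have been called is reached with total weight $\|\phi\|^2\mu_w(a_w|x_w)$. From there, continue with the scheduler of Lemma \ref{second}. This generates the term of (\ref{goal}) belonging to $S$, and so $p$ is causal. \qed

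\section{The Backward Direction: A Violation}

\subsection{The experiment}

We now consider $G^{\rev}$. Prepare every register $1$ in $\circ$, every register $2$ in $\bot$, and the main registers of the fillers in $\circ$. Prepare each ring in the state
\[
D^{-m/2}\sum_{e}\ \bigotimes_{v}|(e_{v^-},e_v)\rangle ,
\]
where each $e_v$ runs from $0$ to $D-1$. Thus each edge $(v,v^+)$ carries a maximally entangled pair, and $v$ can be active only if $e_v=0$. Call the whole state $\Psi$.

A setting consists of a basis and a \emph{share} $y\in\mathbb F_q$. The party measures its input in that basis and sends out $|y\rangle$. The available bases are the standard basis and the finitely many rotated bases used in section \ref{chain}. We only consider settings in which all members of a group have the same share.

Call an assignment of shares to the groups \emph{regular with secret $j$} if it is given by a polynomial of degree at most $s-3$ with constant term $j$. Call it \emph{generic} if no $s-1$ of the shares lie on a polynomial of degree at most $s-3$. In $G^{\rev}$ the parties in $S$ act first, writing their shares into their main registers without changing the list of active parties. This gives two facts.

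\begin{enumerate}
\item[(R)] For a regular assignment, the target equals the secret. So register $2$ is never used and nobody obtains $\bot$. Each member of the target ring acts once on its main register, and the registers used by all other parties are determined by data outside that ring. Hence $G^{\rev}(K)$ factorises between the main registers of the target ring and everything else. The outcomes in that ring are those of direct measurements on its initial state.
\item[(G)] For a generic assignment there is no target. With standard bases, the parties who do not obtain $\bot$ are exactly those in $S$, and each $S$ occurs with probability $\|\Pi_S\Psi\|^2$. These parties lie in distinct groups, and every ring party $v$ among them finds $e_v=0$.
\end{enumerate}

Suppose for contradiction that the correlation has a scheduler. Call the first $s-2$ parties it calls the \emph{leaders}.

\subsection{The leaders}\label{leaders}

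Use standard bases, and fix one of the deterministic schedulers which occur in the mixture with positive probability. It can only produce outcomes which have positive quantum probability.

Whatever the assignment, the leaders belong to at most $s-2$ groups. The shares of these groups can be completed to a regular assignment, by interpolation. They can also be completed to a generic assignment, by adding shares one at a time and avoiding at most $2^g<q$ values at each step. Neither completion changes the leaders or their outcomes.

By (R), no leader obtains $\bot$. By (G), it follows that \emph{the leaders lie in distinct groups, and every leader $v$ in a ring finds $e_v=0$}. Moreover, if the actual assignment is generic then all the leaders belong to $S$.

The identity of the leaders is decided after reading only $s-3$ settings. So the probability $b_v$ that $v$ is a leader is the same for all distributions of assignments in which any $s-3$ shares are independent and uniform. We will use two kinds of distribution with this property: a uniformly random regular assignment with a given secret, and independent uniform shares. Note that $\sum_vb_v=s-2$.

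\subsection{The rings}\label{chain}

The next step adapts the chained Bell argument \cite{bc,bkp,cr} to a hidden order. Chained inequalities have previously been applied to causal order, in a scenario with a spacelike separated observer, in ref \cite{vdl}.

Fix a regular assignment whose secret labels a ring, and fix $v$ in that ring. Let $O_v$ be the event that $v$ is called before $v^+$. We claim that for any positive integer $L$ we can choose the rotated bases so that, when everyone uses the standard basis,
\begin{equation}\label{edge}
P(O_v\text{ and $v$ finds }e_v=0)\le\frac1D\Big(P(O_v)+\frac3L\Big).
\end{equation}

Fix $k\in\{1,\dots,D-1\}$, and put $|\theta\rangle=\cos\theta|0\rangle+\sin\theta|k\rangle$. Let $v$ and $v^+$ measure their common edge in bases obtained from the standard one by rotating the plane of $|0\rangle,|k\rangle$ through angles $\theta$ and $\theta'$. All other edges and parties use the standard basis. Define
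\[
\alpha(\theta)=P(O_v\text{ and $v$ finds }|\theta\rangle),\qquad
\alpha'(\theta')=P(\text{not }O_v\text{ and $v^+$ finds }|\theta'\rangle).
\]
The first event is decided before the setting of $v^+$ is read, so its probability does not depend on $\theta'$. Likewise the second probability does not depend on $\theta$.

By (R), $v$ finds $|\theta\rangle$ with probability $1/D$. The probability that exactly one of the two parties finds its designated vector is $2\sin^2(\theta-\theta')/D$. Therefore
\[
|\alpha(\theta)+\alpha'(\theta')-1/D|\le2\sin^2(\theta-\theta')/D .
\]
Let $\theta$ run over the even multiples of $\pi/4L$ in $[0,\pi/2]$, and $\theta'$ over the odd multiples. Consecutive values of $\alpha$ then differ by at most $4(\pi/4L)^2/D$, so $\alpha(0)\le\alpha(\pi/2)+3/(LD)$. Both endpoints use the standard basis, with results $0$ and $k$ respectively. Averaging over all $D$ results, including the trivial case $k=0$, gives (\ref{edge}).

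If $v$ is a leader, then by section \ref{leaders} it finds $e_v=0$ and $v^+$ is not a leader, so $O_v$ occurs. Average (\ref{edge}) over regular assignments with the given secret. The left hand side is then at least $b_v$. But no order can put every member of a ring before its successor, so $\sum_vP(O_v)\le m-1$. Hence for every ring,
\begin{equation}\label{ring}
\sum_{v\in\text{ring}}b_v\le\frac1D\Big(m-1+\frac{3m}L\Big).
\end{equation}

\subsection{Proof of Theorem \ref{main}(ii)}\label{count}

It remains to count the fillers among the leaders. Let $X$ be the number of rings with an active party in the state $\Psi$. It is binomial, with $n$ trials and success probability $(m/D)(1-1/D)^{m-2}$. Writing $\lambda=n/D=2+\eta$, we have
\[
\lambda m-\lambda m^2/D\le\mathbb EX\le\lambda m .
\]
The number of fillers in $S$ is $s-X+(X-s)_+$. Independent uniform shares are generic with probability at least $1-2^g/q$, and then the leaders belong to $S$. So by (G),
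\[
\sum_{v\text{ a filler}}b_v\le s-\mathbb EX+\mathbb E(X-s)_++s2^g/q .
\]
Add to this the inequality (\ref{ring}) for each of the $n$ rings, and use $\sum_vb_v=s-2$. The result is
\begin{equation}\label{final}
\eta\ \le\ \mathbb E(X-s)_+\ +\ \frac{\lambda m^2}D\ +\ \frac{3\lambda m}L\ +\ \frac{s2^g}q .
\end{equation}

Fix $u>0$ small enough that $\lambda(e^u-1)<(2+2\eta)u$. Then
\[
\mathbb E(X-s)_+\le u^{-1}\,\mathbb Ee^{u(X-s)}\le u^{-1}\exp\big(m[\lambda(e^u-1)-(2+2\eta)u]\big),
\]
which tends to zero as $m\to\infty$, uniformly in $D$. So we can choose $m$, then $D$ and $L$, and then $q$, to make each term on the right of (\ref{final}) smaller than $\eta/4$. This is a contradiction, and the correlation is not causal. \qed

\section{The Metaphysical Consequences: Order versus Bi-order}

Ref \cite{adlam} makes two claims about reversal. The first is that a process can have causal order without any underlying asymmetry. This is untouched by our result, and Proposition \ref{circuits} shows that it applies to dynamical and coherently controlled orders as well as fixed ones.

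The second is the conjecture that all causal processes are like this. Its formulation leaves open which notion of reversal is appropriate, and we have not examined every possibility. But the motivation offered for it is the reversibility of unitary dynamics, and for that notion Theorem \ref{main} refutes it, with or without ancillas. The processes $G$ and $G^{\rev}$ are two descriptions of one reversible dynamics, differing only in which systems count as inputs. Agents who adopt one description can always account for their observations by a causal order, and agents who adopt the other cannot. So in this case the direction is not something which a perspective can supply freely: if there is to be a causal order at all, the dynamics has already selected it.

We do not claim that $G$ occurs in nature. There are reasons to expect processes performed in closed laboratories in a fixed spacetime to be QC-QCs \cite{sv}, and for those the bi-order picture is safe. But the theorem shows that this safety does not follow from unitarity and the causal inequalities. It also shows that these two requirements together neither single out the QC-QCs nor form a time-symmetric principle.

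\section{Conclusion}

We have seen that being causal is not a time-symmetric property of unitary processes. Every QC-QC has a unitary extension which is causal in both directions, but there is a unitary process which is causal in just one. The asymmetry arises from entanglement. In the backward direction, entanglement around a ring prevents a hidden order from adapting to the outcomes. In the forward direction, monogamy leaves the hidden order just enough freedom.

Our example has a very large number of parties, and we have made no attempt to optimise it. At least three are needed \cite{blo,yokojima}, and the minimum remains unknown. We finish with a further question: if a unitary process is extensibly causal in \emph{both} directions, must it be a QC-QC?

\appendix
\section{Proof of Lemma \ref{monogamy}}\label{app}

The scheduler will pick a random pair of parties to go first, and bias the order within the pair. If an event at $j$ is hard for its partner to guess, we can bias the order directly. If it is easy for the other parties to guess, we can instead use a record of it held outside the pair.

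\subsection{Guessing}

For a subsystem $B$ with reduced state $\rho_B$, put $(Y,Y')_B=\Tr(\rho_B^{1/2}Y\rho_B^{1/2}Y')$. This is a positive semidefinite inner product on Hermitian operators, and it is non-negative on pairs of positive operators. For an effect $X$ acting trivially on $B$, define
\[
\Gamma_BX=\rho_B^{-1/2}\,\Tr_{\bar B}\big(X|\Psi\rangle\langle\Psi|\big)\,\rho_B^{-1/2},
\]
where $\Psi$ is the given state, $\bar B$ is the complement of $B$, and inverses are taken on the support. This is an effect on $B$, namely the pretty good measurement for guessing $X$ \cite{bk}. It satisfies $(\Gamma_BX,Y)_B=\ev{XY}$ for all $Y$ on $B$. In particular $\ev{\Gamma_BX}=\ev X$, and if $X'$ also acts trivially on $B$ then
\begin{equation}\label{adjoint}
\ev{(\Gamma_BX)X'}=\ev{X(\Gamma_BX')}.
\end{equation}

For effects on disjoint systems, let $d(X,Y)=\ev X+\ev Y-2\ev{XY}$ be the probability that they disagree. Put $\kappa_B(X)=\ev X-(\Gamma_BX,\Gamma_BX)_B$. Then for every effect $Y$ on $B$,
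\begin{equation}\label{pgm}
d(X,\Gamma_BX)=2\kappa_B(X),\qquad \kappa_B(X)\le d(X,Y).
\end{equation}
The equality is immediate. For the inequality, $\ev Y\ge(Y,Y)_B$ gives $d(X,Y)\ge\kappa_B(X)+(Y-\Gamma_BX,Y-\Gamma_BX)_B$. This is a form of the Barnum--Knill bound \cite{bk}.

Finally, dilate each effect $X$ under consideration to a projector $\tilde X$, using its own extra qubit, and put $\psi_X=\tilde X(\Psi\otimes|0\cdots0\rangle)$. Then $\|\psi_X\|^2=\ev X$. For effects on disjoint systems, $\|\psi_X-\psi_Y\|^2=d(X,Y)$ and $\langle\psi_X|Y|\psi_X\rangle=\ev{XY}$.

\subsection{The key inequality}

For distinct parties $j,k$, let $R$ be the complement of their two systems, and define
\[
\Delta_{jk}=\Gamma_R\Gamma_jE_j-\Gamma_R\Gamma_kE_k .
\]
This acts on $R$, has norm at most $1$, and satisfies $\Delta_{kj}=-\Delta_{jk}$.

Fix $j$, a setting of $j$, and a set $\mathcal A$ of its outcomes. Write
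\[
M=\sum_{a\in\mathcal A}M_a,\qquad P=\ev M,\qquad\sigma=\ev{E_jM},\qquad\kappa_k=\kappa_k(M),\qquad h_k=\ev{\Delta_{jk}M}.
\]
Let $\bar\kappa$ and $\bar h$ denote averages over $k\ne j$. We claim that
\begin{equation}\label{key}
(1+c)\sigma\le P+\tfrac14\bar\kappa+2c\,\bar h .
\end{equation}

Fix $k$, and put $M'=\Gamma_RM$ and $M''_i=\Gamma_iM'$ for $i=j,k$. Using (\ref{adjoint}) twice,
\[
h_k=\ev{E_jM''_j}-\ev{E_kM''_k}.
\]
Some party $l\ne j,k$ has $\kappa_l\le2\bar\kappa$, and $\Gamma_lM$ is an effect on $R$. So by (\ref{pgm}), the distance $\varrho=\|\psi_M-\psi_{M'}\|$ satisfies
\[
\varrho^2=2\kappa_R(M)\le2d(M,\Gamma_lM)=4\kappa_l\le8\bar\kappa .
\]
Apply (\ref{pgm}) to $M'$, comparing it with the effect $M$ on $j$ and the effect $\Gamma_kM$ on $k$. This gives
\[
\|\psi_{M'}-\psi_{M''_j}\|\le\sqrt2\,\varrho,\qquad
\|\psi_{M'}-\psi_{M''_k}\|\le\sqrt2\,\big(\varrho+\sqrt{2\kappa_k}\big).
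\]
Since $(1+\sqrt2)\sqrt8<7$, it follows that
\[
\|\psi_M-\psi_{M''_j}\|\le7\sqrt{\bar\kappa},\qquad
\|\psi_M-\psi_{M''_k}\|\le7\sqrt{\bar\kappa}+2\sqrt{\kappa_k}.
\]
All these vectors have norm $\sqrt P$. So replacing $\psi_{M''_i}$ by $\psi_M$ changes the expectation of an effect by at most $2\sqrt P$ times their distance, and
\[
h_k\ge\sigma-\langle\psi_M|E_k|\psi_M\rangle-2\sqrt P\,\big(14\sqrt{\bar\kappa}+2\sqrt{\kappa_k}\big).
\]
Average over $k$, using $\sum_kE_k\le2$ and the concavity of the square root:
\begin{equation}\label{hbar}
\bar h\ge\sigma-\frac{2P}{r-1}-32\sqrt{P\bar\kappa}.
\end{equation}

We always have $\sigma\le P$ and $|\bar h|\le P$. These bounds already imply (\ref{key}) if $\bar\kappa\ge12cP$, or if $\sigma\le(1-3c)P$. In the remaining case, $32\sqrt{12c}<1/4$ and $r\ge11$, so (\ref{hbar}) gives $\bar h\ge(1-3c-\frac15-\frac14)P\ge P/2$. Thus (\ref{key}) holds in that case too.

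\subsection{The scheduler}

We use Gale's theorem \cite{gale} in the following form. Given symmetric capacities $C(a,a')\ge0$ and real demands $\omega(a)$ on a finite set, there is an antisymmetric function $\varphi$ with $|\varphi|\le C$ and $\sum_{a'}\varphi(a,a')\ge\omega(a)$ for every $a$, provided that $\sum_{a\in\mathcal A}\omega(a)\le\sum_{a\in\mathcal A,\,a'\notin\mathcal A}C(a,a')$ for every subset $\mathcal A$.

Fix $j$ and its setting, and put $C_k(a,a')=(\Gamma_kM_a,\Gamma_kM_{a'})_k\ge0$. The total capacity across the cut defined by $\mathcal A$ is exactly $\kappa_k(M)$. Let $\bar C$ be the average of the $C_k$. Then (\ref{key}) is Gale's condition for $\bar C$ and the demands
\[
\omega(a)=4\Big[(1+c)\ev{E_jM_a}-\ev{M_a}-\frac{2c}{r-1}\sum_{k\ne j}\ev{\Delta_{jk}M_a}\Big].
\]
Take the resulting $\varphi$, and put $\delta_{jk}(a)=\sum_{a'}\varphi(a,a')\,C_k(a,a')/\bar C(a,a')$, with $0/0=0$. By antisymmetry, the sum of $\delta_{jk}$ over any set $\mathcal A$ is at most $\kappa_k(M)$ in absolute value, and its sum over all outcomes is zero. Define
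\[
\mu_{jk}(a)=\tfrac12\big[\ev{M_a}+\tfrac14\delta_{jk}(a)+2c\,\ev{\Delta_{jk}M_a}\big].
\]
This depends on no setting except that of $j$. The average of $\delta_{jk}(a)$ over $k$ is at least $\omega(a)$, so
\begin{equation}\label{gain}
\frac{2}{r(r-1)}\sum_{k\ne j}\mu_{jk}(a)\ge\frac{1+c}{r}\ev{E_jM_a}.
\end{equation}

Now fix settings for $j$ and $k$, and sets $\mathcal A,\mathcal B$ of their outcomes, with effects $M,N$. Extend our functions additively to sets. By (\ref{pgm}), both $|\delta_{jk}(\mathcal A)|$ and $|\delta_{kj}(\mathcal B)|$ are at most $d(M,N)$. So is $|\ev{\Delta_{jk}(M-N)}|$, because $M-N=M(1-N)-(1-M)N$ and $\Delta_{jk}$ acts on neither party. Therefore
\begin{equation}\label{hall}
\mu_{jk}(\mathcal A)+\mu_{kj}(\mathcal B)-\ev{MN}\ \ge\ \tfrac12\big(1-\tfrac14-\tfrac14-2c\big)\,d(M,N)\ \ge\ 0 .
\end{equation}
Taking either set empty shows that $\mu_{jk}$ and $\mu_{kj}$ are non-negative. Their totals are $\frac12\pm c\ev{\Delta_{jk}}$, which sum to $1$ and do not depend on the settings.

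Regard the pair's joint probabilities $p(a,b)$ as the cells of a table. Give row $a$ capacity $\mu_{jk}(a)$ and column $b$ capacity $\mu_{kj}(b)$. Inequality (\ref{hall}) is Hall's condition for dividing the mass of every cell between its row and its column without exceeding any capacity. The capacities sum to $1$, so all of them are filled. Hence $p=p_1+p_2$ with $p_1,p_2\ge0$, where $p_1$ has $a$-marginal $\mu_{jk}$ and $p_2$ has $b$-marginal $\mu_{kj}$. Thus $p_1$ can be generated by calling $j$ first, and $p_2$ by calling $k$ first.

The scheduler picks an unordered pair uniformly and generates its outcomes in this way. It then calls the other parties in a fixed order, using their quantum conditional probabilities, which is possible because the correlation is no-signalling. The probability that it calls $j$ first and assigns $a$ is the left hand side of (\ref{gain}). \qed

\begin{thebibliography}{99}
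\bibitem{russell} B. Russell. On the notion of cause. \emph{Proc. Aristotelian Soc.} 13, 1--26, 1912.
\bibitem{adlam} E. Adlam. Is there causation in fundamental physics? New insights from process matrices and quantum causal modelling. arXiv:2208.02721, 2022.
\bibitem{pienaar} J. Pienaar. A time-reversible quantum causal model. arXiv:1902.00129, 2019.
\bibitem{purification} M. Ara\'ujo, A. Feix, M. Navascu\'es and \v C. Brukner. A purification postulate for quantum mechanics with indefinite causal order. \emph{Quantum} 1, 10, 2017.
\bibitem{og} O. Oreshkov and C. Giarmatzi. Causal and causally separable processes. \emph{New J. Phys.} 18, 093020, 2016.
\bibitem{abbott} A. A. Abbott, C. Giarmatzi, F. Costa and C. Branciard. Multipartite causal correlations: polytopes and inequalities. \emph{Phys. Rev. A} 94, 032131, 2016.
\bibitem{gb} P. A. Gu\'erin and \v C. Brukner. Observer-dependent locality of quantum events. \emph{New J. Phys.} 20, 103031, 2018.
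\bibitem{blo} J. Barrett, R. Lorenz and O. Oreshkov. Cyclic quantum causal models. \emph{Nat. Commun.} 12, 885, 2021.
\bibitem{yokojima} W. Yokojima, M. T. Quintino, A. Soeda and M. Murao. Consequences of preserving reversibility in quantum superchannels. \emph{Quantum} 5, 441, 2021.
\bibitem{cl} B. Coecke and R. Lal. Time-asymmetry and causal structure. arXiv:1010.4572, 2010.
\bibitem{mh} L. Mrini and L. Hardy. Indefinite causal structure and causal inequalities with time-symmetry. arXiv:2406.18489, 2024.
\bibitem{feix} A. Feix, M. Ara\'ujo and \v C. Brukner. Causally nonseparable processes admitting a causal model. \emph{New J. Phys.} 18, 083040, 2016.
\bibitem{wechs} J. Wechs, H. Dourdent, A. A. Abbott and C. Branciard. Quantum circuits with classical versus quantum control of causal order. \emph{PRX Quantum} 2, 030335, 2021.
\bibitem{wab} J. Wechs, A. A. Abbott and C. Branciard. All causally separable quantum processes are quantum circuits with classical control of causal order. arXiv:2609.20774, 2026.
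\bibitem{wp} W. Wei and S. Pang. Extensibly causally separable processes admit realizations as quantum circuits with classical control of causal order. arXiv:2609.18559, 2026.
\bibitem{ps} T. Purves and A. J. Short. Quantum theory cannot violate a causal inequality. \emph{Phys. Rev. Lett.} 127, 110402, 2021.
\bibitem{agb} M. Ara\'ujo, P. A. Gu\'erin and \"A. Baumeler. Quantum computation with indefinite causal structures. \emph{Phys. Rev. A} 96, 052315, 2017.
\bibitem{bw} \"A. Baumeler and S. Wolf. The space of logically consistent classical processes without causal order. \emph{New J. Phys.} 18, 013036, 2016.
\bibitem{shamir} A. Shamir. How to share a secret. \emph{Commun. ACM} 22, 612--613, 1979.
\bibitem{bc} S. L. Braunstein and C. M. Caves. Wringing out better Bell inequalities. \emph{Ann. Phys.} 202, 22--56, 1990.
\bibitem{bkp} J. Barrett, A. Kent and S. Pironio. Maximally nonlocal and monogamous quantum correlations. \emph{Phys. Rev. Lett.} 97, 170409, 2006.
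\bibitem{cr} R. Colbeck and R. Renner. No extension of quantum theory can have improved predictive power. \emph{Nat. Commun.} 2, 411, 2011.
\bibitem{vdl} T. van der Lugt and N. Ormrod. Possibilistic and maximal indefinite causal order in the quantum switch. arXiv:2311.00557, 2023.
\bibitem{sv} M. Salzger and V. Vilasini. Higher-order quantum processes respecting closed labs in a spacetime have quantum controlled causal order. arXiv:2605.08351, 2026.
\bibitem{bk} H. Barnum and E. Knill. Reversing quantum dynamics with near-optimal quantum and classical fidelity. \emph{J. Math. Phys.} 43, 2097--2106, 2002.
\bibitem{gale} D. Gale. A theorem on flows in networks. \emph{Pacific J. Math.} 7, 1073--1082, 1957.
\end{thebibliography}
\end{document}
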